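\documentclass[english]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\cork}{\operatorname{cork}}

\begin{document}
\title{Rota's basis conjecture holds for sparse random bases,\\ and when only a few of the bases are random}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rota's basis conjecture says that any $n$ bases of a matroid of rank $n$ can be rearranged into $n$ transversal bases. Sauermann proved that this holds with high probability when all $n$ bases are drawn at random from a $c$-dispersed set of vectors, for fixed $c<1$. We strengthen this theorem in three ways. It holds for all $c\le 1-C(\log n)/n$, where $C$ is an absolute constant. It holds in arbitrary matroids. Finally, only $C(\sqrt n+1/(1-c))\log n$ of the bases need to be random, and the others may be arbitrary. In particular, over any finite field the conjecture holds with high probability once $C\sqrt n\log n$ of the bases are uniformly random. The main step shows that any $n$ independent sets of size $n-K$ can be completed to bases by sharing out $K$ random bases among them, provided that $(1-c)K\ge C\log n$. This last condition is best possible up to the value of $C$.
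\end{abstract}

\section{Introduction}

Write $n$ bases of an $n$-dimensional vector space into the rows of a square array. In 1989, Rota conjectured that the rows can be reordered internally so that every column is a basis too, and that the same is true in any matroid of rank $n$ (see \cite[Conjecture 4]{HR}). Given bases $B_1,\dots,B_n$, call a basis \emph{transversal} if it takes exactly one element from each $B_i$. An element occurring in several of the $B_i$ is regarded as several parallel copies.

\begin{conjecture}[Rota's basis conjecture]\label{conj}
For any bases $B_1,\dots,B_n$ of a matroid of rank $n$, the multi-set $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases.
\end{conjecture}

The conjecture is open even for vector spaces. In characteristic zero it is known when $n-1$ or $n+1$ is an odd prime, by work of Drisko \cite{Dr} and Glynn \cite{Gl} on the Alon--Tarsi conjecture. Ercan \cite{Er} recently proved it in dimension $p$ over fields of characteristic $p$. It also holds for strongly base orderable matroids \cite{Wi} and for paving matroids \cite{GH}.

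Approximate versions are known in general. Following work of Aharoni and Berger \cite{AB}, of Buci\'c, Kwan, Pokrovskiy and Sudakov \cite{BKPS} and of Pokrovskiy \cite{Po}, Montgomery and Sauermann \cite{MS} showed that there are always $(1-o(1))n$ disjoint transversal bases, and that $(1+o(1))n$ transversal bases cover all elements.

The exact statement has been established in two random models. Sauermann \cite{Sa} proved that it holds with probability $1-o(1)$ for $n$ independent uniformly random bases of $\F_q^n$. More generally, she allowed the bases to be drawn from $S^n$ for a finite subset $S$ of a field, or from any set of vectors that is $c$-dispersed for a fixed $c<1$ (see Definition \ref{def} below). She asked for extensions to a wider class of sets, and in particular to spanning trees of the complete graph. The case of these trees was settled by K\"uhn \cite{Ku}.

In both results all $n$ bases are random. Our first theorem shows that in Sauermann's setting almost all of them may be chosen by an adversary. Throughout, $n\ge2$, logarithms are natural, and $C$ denotes a sufficiently large absolute constant, which may differ between statements.

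\begin{theorem}\label{thm-S}
Let $S$ be a finite subset of a field $\F$ with $|S|\ge 2$, and let $C\sqrt n\log n\le K\le n$. Fix any bases $B_1,\dots,B_{n-K}$ of $\F^n$. Choose $B_{n-K+1},\dots,B_n$ independently and uniformly among the bases of $\F^n$ contained in $S^n$. Then with probability at least $1-e^{-K/C}$, the multi-set $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases.
\end{theorem}

Our next theorem widens the class of distributions. For a subset $A$ of a matroid of rank $n$, we write $\cork(A)$ for $n$ minus the rank of $A$.

\begin{definition}\label{def}
Let $p$ be a finitely supported probability distribution on the elements of a matroid of rank $n$, and let $0<c<1$. We call $p$ \emph{$c$-dispersed} if $p(F)\le c^{\cork(F)}$ for every flat $F$. A \emph{$p$-random basis} is a sequence of $n$ independent samples from $p$, conditioned on forming a basis.
\end{definition}

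If $p$ is uniform on a set $T\su\F^n$, this is the definition of a $c$-dispersed set from \cite{Sa}, and a $p$-random basis is a uniformly random basis contained in $T$.

\begin{theorem}\label{thm-c}
Let $p$ be a $c$-dispersed distribution on a matroid of rank $n$, where $c\le 1-C(\log n)/n$. Let $B_1,\dots,B_n$ be independent $p$-random bases. Then with probability at least $1-e^{-(1-c)n/C}$, the multi-set $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases.
\end{theorem}

For example, Theorem \ref{thm-c} applies over any field to random $\{0,1\}$-matrices of density $\tau$, conditioned on being invertible, for all $C(\log n)/n\le\tau\le 1/2$. The range of $c$ comes within a logarithmic factor of the point at which dispersedness carries no information. Indeed, every basis has at least $a$ elements outside each flat of corank $a$, so the uniform distribution on the multi-set union of \emph{any} $n$ bases is $(1-1/n)$-dispersed.

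Both theorems are special cases of the following one, which is our main result.

\begin{theorem}\label{thm-main}
Let $p$ be a $c$-dispersed distribution on a matroid of rank $n$, and let
\[C\Big(\sqrt n+\frac1{1-c}\Big)\log n\le K\le n.\]
Fix any bases $B_1,\dots,B_{n-K}$, and let $B_{n-K+1},\dots,B_n$ be independent $p$-random bases. Then with probability at least $1-e^{-(1-c)K/C}$, the multi-set $B_1\cup\dots\cup B_n$ has a partition into $n$ transversal bases.
\end{theorem}

Theorem \ref{thm-main} contains all three theorems of \cite{Sa}. It does not reach uniformly random bases of every matroid. In particular it does not contain K\"uhn's theorem, since for the complete graph $1-c$ is of order $1/n$.

\textit{Organization.} Section \ref{sec-aux} derives Theorems \ref{thm-S} and \ref{thm-c} from Theorem \ref{thm-main} and lists the known results that we use. Section \ref{sec-strategy} reduces Theorem \ref{thm-main} to two propositions. The first is proved in Section \ref{sec-complete}, using the estimates of Section \ref{sec-dist}. The second is proved in Section \ref{sec-partition}, apart from a lemma on random matchings that is proved in Section \ref{sec-matching}. Section \ref{sec-remarks} discusses sharpness and what remains open.

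\section{Auxiliary lemmas and preparations}\label{sec-aux}

The following observation goes back to Odlyzko \cite{Od}; compare \cite[Lemma 2.1]{Sa}.

\begin{lemma}\label{lem-odlyzko}
Consider a finitely supported random vector in $\F^n$ with independent coordinates, none of which takes any value with probability more than $c$. Its distribution is $c$-dispersed.
\end{lemma}
\begin{proof}
On a subspace of codimension $a$, some $n-a$ coordinates determine the other $a$. Condition on the former. The latter then take the required values with probability at most $c^a$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-S} and \ref{thm-c} assuming Theorem \ref{thm-main}]
For Theorem \ref{thm-S}, the uniform distribution on $S^n$ is $(1/2)$-dispersed by Lemma \ref{lem-odlyzko}. For Theorem \ref{thm-c}, take $K=n$. The hypothesis on $c$ forces $n$ to be large, so the lower bound on $K$ holds after adjusting the constant.
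\end{proof}

We may restrict the matroid to the support of $p$ together with the given sets, so from now on all matroids are finite. Besides the theorems of Hall and Birkhoff, the max-flow min-cut theorem and the Chernoff bound, we use four known results.

\begin{theorem}[Anari, Oveis Gharan and Vinzant \cite{AOV}]\label{thm-aov}
For every matroid, the polynomial $\sum_{B}\prod_{e\in B}z_e$, where the sum is over all bases, is log-concave on the positive orthant.
\end{theorem}

\begin{theorem}[Carlen, Lieb and Loss \cite{CLL}]\label{thm-cll}
Let $(b_1,\dots,b_n)$ be a uniformly random ordering of an $n$-element set $B$, and let $g_1,\dots,g_n\colon B\to[0,\infty)$. Then
\[\E\prod_{j=1}^n g_j(b_j)\le\prod_{j=1}^n\Big(\frac1n\sum_{b\in B}g_j(b)^2\Big)^{1/2}.\]
\end{theorem}

\begin{theorem}[Brualdi \cite{Br}]\label{thm-brualdi}
For any two bases $S$ and $S'$ of a matroid, there is a bijection $\pi\colon S\to S'$ such that $S'-\pi(e)+e$ is a basis for every $e\in S$.
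\end{theorem}

\begin{theorem}[Freedman \cite{Fr}]\label{thm-freedman}
Consider martingale differences of absolute value at most $R$, whose conditional variances always sum to at most $V$. Their sum has absolute value at least $a$ with probability at most $2\exp(-a^2/(2V+2Ra/3))$.
\end{theorem}

\section{Proof strategy for Theorem \ref{thm-main}}\label{sec-strategy}

We build the $n$ transversal bases simultaneously and call them \emph{columns}. To \emph{distribute} a basis among the columns means to add its $n$ elements to the $n$ columns, one to each. The random bases are handled by the first of the following propositions, and the fixed bases by the second.

\begin{proposition}\label{prop-complete}
Let $p$ be a $c$-dispersed distribution on a matroid of rank $n$, and let $K\le n$ satisfy $(1-c)K\ge C\log n$. Fix any independent sets $I_1,\dots,I_n$ of size $n-K$. With probability at least $1-e^{-(1-c)K/C}$, a family of $K$ independent $p$-random bases can be distributed among $I_1,\dots,I_n$ so that every column becomes a basis.
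\end{proposition}

\begin{proposition}\label{prop-partition}
Let $C\sqrt n\log n\le K\le n$. Any $n-K$ bases of a matroid of rank $n$ can be distributed among $n$ initially empty columns so that every column is independent.
\end{proposition}

Theorem \ref{thm-main} follows by applying Proposition \ref{prop-complete} to the columns given by Proposition \ref{prop-partition}. Note that Theorem \ref{thm-c} needs only Proposition \ref{prop-complete}.

The proof in \cite{Sa} pairs up halves of transversals by Hall's theorem. We also use Hall's theorem, but once for each of the last few bases. In Proposition \ref{prop-complete}, we hold back a small fraction of the random bases and distribute the others in random order. The point is that, after this, a fixed set of moderately large rank is very likely to span the matroid together with a given column. This can never be undone by adding more elements to the column. As a result, Hall's condition holds for each of the remaining bases, however the previous matchings were chosen.

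\section{Lemmas for the probability distribution of a random basis}\label{sec-dist}

In this section $p$ is $c$-dispersed, $\tau=1-c$, and $\tau\ge 4(\log n)/n$. Let $(b_1,\dots,b_n)$ be a $p$-random basis. Its entries are exchangeable, and we write $\bar p$ for their common distribution.

\begin{lemma}\label{lem-basic}
\begin{itemize}
\item[(a)] We have $\prod_{a=1}^n(1-c^a)\ge e^{-n}$. Consequently, any event is at most $e^n$ times as likely for $(b_1,\dots,b_n)$ as for $n$ independent samples from $p$.
\item[(b)] For every flat $F$, any $s$ specified entries all lie in $F$ with probability at most $(n\,p(F))^s$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $c^{-m}\ge 1+m\tau$, we have
\[-\sum_{a\ge1}\log(1-c^a)=\sum_{m\ge1}\frac{1}{m(c^{-m}-1)}\le\sum_{m\ge1}\frac1{m^2\tau}\le\frac2\tau\le n.\]
By dispersedness, the product in (a) is a lower bound for the probability that $n$ independent samples form a basis. This proves (a).

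Given all other entries, $b_j$ is a sample from $p$ conditioned on avoiding a flat of corank $1$. So it lies in $F$ with conditional probability at most $p(F)/\tau\le n\,p(F)$. Induction on $s$ gives (b).
\end{proof}

We will use Theorem \ref{thm-aov} through the inequality
\begin{equation}\label{eq-tangent}
\E\prod_{j=1}^n z(b_j)\le\Big(\sum_e\bar p(e)z(e)\Big)^n\qquad\text{for every function }z\ge0.
\end{equation}
This is the property called entropic independence in \cite{AJKPV}. To derive it, view the left side as a polynomial $g(z)$. It is obtained from the polynomial in Theorem \ref{thm-aov}, for the restriction to the support of $p$, by rescaling. Hence $\log g$ lies below its tangent plane at the all-ones vector, that is, $\log g(z)\le n\sum_e\bar p(e)(z(e)-1)$. Both sides of \eqref{eq-tangent} are homogeneous of degree $n$, so for positive $z$ we may normalize $\sum_e\bar p(e)z(e)=1$, and the inequality follows. The general case follows by continuity.

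When $c$ is close to $1$, the event of forming a basis may be very unlikely. The next lemma shows that conditioning on it nevertheless suppresses almost no elements.

\begin{lemma}\label{lem-marginal}
The set $Y=\{e:\bar p(e)<e^{-4}p(e)\}$ satisfies $p(Y)\le n^{-2}$. Moreover, every flat $F$ satisfies
\[\Pr[b_1\notin F]\ge\frac{1-c^{\cork(F)}}{110}.\]
\end{lemma}
\begin{proof}
Let $V$ be a basis contained in the support of $p$. Then $\{b_1,\dots,b_n\}=V$ with probability at least $n!\prod_{v\in V}p(v)$. Apply \eqref{eq-tangent} with $z=1/\bar p$ on $V$ and $z=0$ elsewhere. This gives
\begin{equation}\label{eq-product}
\prod_{v\in V}\frac{\bar p(v)}{p(v)}\ge\frac{n!}{n^n}\ge e^{-n}.
\end{equation}

Suppose that $Y$ contains an independent set of size $\lceil n/2\rceil$. We extend this set to a basis $V$ one element at a time. When the current span has corank $a$, its complement has $p$-measure at least $1-c^a$ and $\bar p$-measure at most $1$. So we can add an element $v$ of the support with $\bar p(v)/p(v)\le 1/(1-c^a)$. By Lemma \ref{lem-basic}(a), the product in \eqref{eq-product} is then less than $e^{-2n}\cdot e^n$, a contradiction.

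Thus $\cork(Y)>n/2$, and so $p(Y)\le e^{-\tau n/2}\le n^{-2}\le\tau/2$. If $F$ has corank $a\ge1$, it follows that
\[\Pr[b_1\notin F]\ge e^{-4}(1-c^a-\tau/2)\ge\frac{e^{-4}}2(1-c^a)\ge\frac{1-c^a}{110}.\qedhere\]
\end{proof}

The last lemma of this section lets us treat the entries as if they were independent.

\begin{lemma}\label{lem-joint}
For any functions $f_1,\dots,f_n$ with values in $[0,1]$, we have
\[\E\prod_{j=1}^n\big(1-f_j(b_j)\big)\le\exp\Big(-\frac14\sum_{j=1}^n\E f_j(b_j)\Big).\]
\end{lemma}
\begin{proof}
Let $f=(f_1+\dots+f_n)/n$. Given the set $B=\{b_1,\dots,b_n\}$, its ordering is uniformly random. By Theorem \ref{thm-cll} and $(1-f_j)^2\le1-f_j$, the conditional expectation of the product is at most
\[\prod_{j=1}^n\Big(1-\frac1n\sum_{b\in B}f_j(b)\Big)^{1/2}\le\prod_{b\in B}e^{-f(b)/2}\le\prod_{b\in B}\Big(1-\frac{f(b)}4\Big).\]
By \eqref{eq-tangent}, the expectation of the right side is at most $\exp(-n\,\E f(b_1)/4)$, as required.
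\end{proof}

\section{Finding the perfect matchings: proof of Proposition \ref{prop-complete}}\label{sec-complete}

Write $\tau=1-c$, and put
\[k=\lfloor K/2500\rfloor,\qquad \xi=e^{-\tau k}.\]
We first assume that
\begin{equation}\label{eq-assume}
c\ge1/2,\qquad K\le n/4,\qquad \xi\le n^{-20},
\end{equation}
and show that the probability of failure is at most $\xi^{1/4}$. These assumptions imply that $n\ge10^4$, that Section \ref{sec-dist} applies, and that $\xi^2\le c^k\le\xi\le\tau$.

Call the first $K-k$ random bases \emph{early} and the other $k$ \emph{late}. We distribute the early bases by giving the $j$-th entry of each to column $j$. Let $I_j'\supseteq I_j$ be the resulting columns. Each new entry has to avoid a flat of corank more than $k$. By Lemma \ref{lem-basic}(b) and a union bound, all $I_j'$ are independent sets of size $n-k$, except with probability at most $n^3\xi$. The next four lemmas do not condition on this event.

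\begin{lemma}\label{lem-rank}
Let $A$ consist of $m\ge K$ independent samples from $p$. For each $j$, we have $\cork(A\cup I_j)>k$ with probability at most $2^m\xi^{m-K}$.
\end{lemma}
\begin{proof}
Add the samples to $I_j$ one at a time. The rank increases at most $K$ times. So if the final corank exceeds $k$, then there are $m-K$ steps at which the new sample lies in the current span and this span has corank more than $k$. For a fixed set of $m-K$ steps, this has probability at most $\xi^{m-K}$.
\end{proof}

The following lemma is the key estimate.

\begin{lemma}\label{lem-span}
Fix a set $A$ and a set $J\su[n]$ such that $\cork(A\cup I_j)\le k$ for all $j\in J$. Then
\[\Pr\big[\cork(A\cup I_j')\ge1\text{ for all }j\in J\big]\le\xi^{2|J|}.\]
\end{lemma}
\begin{proof}
While the early bases are being distributed, let $F_j$ be the span of $A$ and the current $j$-th column, and let $a_j=\cork(F_j)$. We follow the quantity
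\[\Psi=\prod_{j\in J}(c^{-a_j}-1).\]
Once $\Psi$ is zero, it stays zero. Suppose that $\Psi>0$, and let $(b_1,\dots,b_n)$ be the next early basis. If $b_j\notin F_j$, then $a_j$ drops by one and the $j$-th factor is multiplied by
\[\frac{c^{-(a_j-1)}-1}{c^{-a_j}-1}=1-\frac{\tau}{1-c^{a_j}}.\]
Otherwise that factor does not change. For $j\in J$, let $f_j$ equal $\tau/(1-c^{a_j})$ outside $F_j$ and $0$ on $F_j$. For $j\notin J$, let $f_j=0$. Then $\Psi$ is multiplied by $\prod_j(1-f_j(b_j))$.

Lemma \ref{lem-marginal} gives $\E f_j(b_j)\ge\tau/110$ for $j\in J$. By Lemma \ref{lem-joint}, the conditional expectation of the new value of $\Psi$ is at most $e^{-\tau|J|/440}\Psi$.

Initially $\Psi\le c^{-k|J|}\le\xi^{-2|J|}$, and there are $K-k\ge5\cdot440k$ early bases. Hence the final value has expectation at most $\xi^{3|J|}$. If it is non-zero, then it is at least $(c^{-1}-1)^{|J|}\ge\tau^{|J|}\ge\xi^{|J|}$. Markov's inequality completes the proof.
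\end{proof}

We deduce two properties. The first will give Hall's condition for small sets of columns, and the second for large sets.

\begin{lemma}\label{lem-small}
With probability at least $1-2\xi$, the following holds for every late basis $B$ and every $D\su B$ with $|D|\le n/2$. There are at most $|D|$ indices $j$ with $\cork((B\sm D)\cup I_j')\ge1$.
\end{lemma}
\begin{proof}
Consider a late basis, a set of $\lceil n/2\rceil$ of its positions, and an index $j$. By Lemmas \ref{lem-rank} and \ref{lem-basic}(a), the entries in these positions together with $I_j$ have corank more than $k$ with probability at most $e^n2^n\xi^{n/4}$. There are at most $n^22^n$ choices, and $n^2(4e)^n\xi^{n/4}\le\xi$. So with probability at least $1-\xi$, we have $\cork((B\sm D)\cup I_j)\le k$ for all $B$ and $D$ as in the statement and all $j$.

Fix late bases with this property. The early bases are independent of them, so Lemma \ref{lem-span} applies with $A=B\sm D$ and any $J$ of size $|D|+1$. The probability that the statement fails is therefore at most
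\[n\sum_{s\ge0}\binom ns\binom n{s+1}\xi^{2(s+1)}\le\sum_{s\ge0}(n^2\xi^2)^{s+1}\le\xi.\qedhere\]
\end{proof}

\begin{lemma}\label{lem-large}
With probability at least $1-\xi$, the early bases have the following property. For every $J\su[n]$ with $|J|>n/2$ and all flats $H_j\supseteq I_j'$ of positive corank $(j\in J)$, we have $p\big(\bigcap_{j\in J}H_j\big)\le\xi^{1/2}$.
\end{lemma}
\begin{proof}
Let $A$ consist of $n$ further samples from $p$, independent of everything else. Let $\mathcal Z$ be the event that $\cork(A\cup I_j')\ge1$ for more than $n/2$ indices $j$. By Lemmas \ref{lem-rank} and \ref{lem-span},
\[\Pr[\mathcal Z]\le n2^n\xi^{3n/4}+2^n\xi^{n}\le(n+1)2^n\xi^{3n/4}.\]
Now condition on early bases for which the property fails, and fix $J$ and flats $H_j$ witnessing this. With probability at least $\xi^{n/2}$, all of $A$ lies in $\bigcap_{j\in J}H_j$, and then $\mathcal Z$ occurs. Hence the property fails with probability at most $(n+1)2^n\xi^{n/4}\le\xi$.
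\end{proof}

We now expose the late bases one at a time. Suppose that the current columns are independent, and let $H_1,\dots,H_n$ be their spans. These flats have positive corank, and $H_j\supseteq I_j'$. For the next late basis $B$, join $j\in[n]$ to $b\in B$ whenever $b\notin H_j$. If this bipartite graph has a perfect matching, we distribute $B$ along one, chosen by any fixed rule. The columns then remain independent.

If there is no perfect matching, then by Hall's theorem some $J\su[n]$ has a neighbourhood $D$ with $|D|<|J|$. This means that
\[B\sm D\su F_J:=\bigcap_{j\in J}H_j.\]
If $|J|\le n/2$, this contradicts the property in Lemma \ref{lem-small}. If $|J|>n/2$, then $F_J$ contains at least $s=n-|J|+1$ entries of $B$. The flats $F_J$ are determined before $B$ is exposed. If the early bases have the property in Lemma \ref{lem-large}, then by Lemma \ref{lem-basic}(b) the conditional probability that this happens for some $J$ with $|J|>n/2$ is at most
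\[\sum_{s\ge1}\binom n{s-1}\binom ns(n\xi^{1/2})^s\le\sum_{s\ge1}(n^3\xi^{1/2})^s\le2n^3\xi^{1/2}.\]
There are at most $n$ late bases. In total, the probability of failure is at most
\[n^3\xi+3\xi+2n^4\xi^{1/2}\le\xi^{1/4}.\]

It remains to remove the assumptions \eqref{eq-assume}. Replacing $c$ by $\max(c,1/2)$ preserves dispersedness and reduces $1-c$ by a factor of at most $2$. If $K>n/4$, we first distribute $K-\lfloor n/4\rfloor$ of the bases in their random order. By Lemma \ref{lem-basic}(b), the columns stay independent except with probability at most $n^3c^{n/4}$, and $\lfloor n/4\rfloor\ge K/5$ bases remain. After these two reductions, $\tau k$ is at least $(1-c)K/50000$, in terms of the original parameters. So for large $C$ the last assumption in \eqref{eq-assume} holds, and the total probability of failure is at most $e^{-(1-c)K/C}$. This proves Proposition \ref{prop-complete}.

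\section{Distributing the fixed bases: proof of Proposition \ref{prop-partition}}\label{sec-partition}

For comparison, Ercan \cite{Er} showed that $\lceil n/2\rceil$ bases can be distributed in any matroid, even if they are revealed one at a time, and obtained more under algebraic hypotheses. Our proof combines two standard devices. Brualdi's bijections are used to maintain candidate elements for each column, in the spirit of randomized swap rounding \cite{CVZ}. Additional random deletions equalize the survival probabilities of the candidates, as in the semi-random colouring method \cite{MR}.

We need random perfect matchings that are almost uniform on the edges and never concentrate on certain prescribed sets. The proof of the following lemma is postponed to Section \ref{sec-matching}.

\begin{lemma}\label{lem-matching}
There is an absolute constant $C_1$ such that the following holds for large $n$. Let $\sqrt n\le d\le n$ and $0<\eps\le1/100$. Let $G$ be a bipartite graph with parts $[n]$ and $B$, where $|B|=n$. Suppose that all degrees lie in $[(1-\eps)d,(1+\eps)d]$, and that any two vertices of $B$ have at least $d^2/(2n)$ common neighbours. Let $\mathcal Q$ be a family of at most $n^2$ sets of edges, each of size at most $2d$.

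Then there is a random perfect matching of $G$ which contains each edge with probability at most $(1+30\eps)/d$, and which always contains at most $C_1\log n$ edges of each member of $\mathcal Q$.
\end{lemma}

Let $B_1,\dots,B_m$ be the given bases, where $m=n-K$. By adding parallel copies we may assume that they are disjoint. Fix an absolute constant $L$ that is large in terms of $C_1$, and put $d^*=L\sqrt n\log n$. Taking $C$ large, we may assume that $K\ge62d^*$ and that $n$ is large in terms of $L$. Starting from $d_0=n$, define
\[\eps_t=\frac{L\log n}{\sqrt{d_t}},\qquad q_t=\frac{1+30\eps_t}{d_t},\qquad d_{t+1}=(1-q_t)d_t=d_t-1-30\eps_t\]
for as long as $d_t\ge d^*$. Since $d_t$ falls by at least $1$ in each step, the sum of all these $\eps_t$ is at most $L\log n\sum_{i\le n}i^{-1/2}\le2d^*$. Hence $d_t\ge n-t-60d^*\ge d^*$ for all $t\le m$. In this range, $\eps_t\le1/100$ and $q_t\le2/d_t$.

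We describe a random process. After $t$ steps, the bases $B_1,\dots,B_t$ have been distributed among columns $I_1,\dots,I_n$. For each $i$ with $t<i\le m$ we also have a bipartite graph $G_i$ with parts $[n]$ and $B_i$. Writing $N_i(j)$ for the neighbourhood of $j$ in $G_i$, we maintain that
\begin{equation}\label{eq-invariant}
I_j\cup N_i(j)\text{ is independent for all $j\in[n]$ and $t<i\le m$.}
\end{equation}
Call the state \emph{regular} if, in each of these graphs, all degrees lie in $[(1-\eps_t)d_t,(1+\eps_t)d_t]$ and any two vertices of $B_i$ have at least $d_t^2/(2n)$ common neighbours. Initially the columns are empty and the graphs are complete, so the state is regular. The process stops if it reaches a state that is not regular.

Suppose that the state after $t<m$ steps is regular. For each $j$ and each $i$ with $t+1<i\le m$, extend $N_{t+1}(j)$ within $B_{t+1}$, and $N_i(j)$ within $B_i$, to bases $S$ and $S'$ of the contraction by $I_j$. Let $\pi_{ij}\colon S\to S'$ be given by Theorem \ref{thm-brualdi}. We say that an edge $je$ of $G_{t+1}$ \emph{threatens} an edge $jf$ of $G_i$ if $\pi_{ij}(e)=f$. Every edge of $G_i$ is threatened by at most one edge. So for $f\in B_i$, the set $Q_f$ of edges that threaten an edge at $f$ has size at most $2d_t$.

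Apply Lemma \ref{lem-matching} to $G_{t+1}$ and the sets $Q_f$, and distribute $B_{t+1}$ along the resulting random matching. From each later graph $G_i$, delete the edges threatened by the matching. The columns remain independent, and the choice of $\pi_{ij}$ ensures that \eqref{eq-invariant} still holds.

So far, an edge $g$ of $G_i$ has been deleted with some probability $y_g\le q_t$. The numbers $(q_t-y_g)/(1-y_g)$ are at most $q_t$, so at each vertex they sum to at most $2$. Since the incidence matrix of a bipartite graph is totally unimodular, they are the edge probabilities of a random subgraph of $G_i$ of maximum degree at most $2$. We choose such a subgraph independently of the matching and delete its edges too. This completes the step. Each edge of $G_i$ has now been deleted with probability exactly $q_t$, and each vertex has lost at most $C_1\log n+2$ edges.

\begin{lemma}\label{lem-regular}
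With positive probability, the process never reaches a state that is not regular.
\end{lemma}
\begin{proof}
Fix $t<i\le m$. Let $N_s$ be the value after $s$ steps of either the degree of a fixed vertex of $G_i$, or the number of common neighbours of a fixed pair in $B_i$. Put $\nu_s=d_s/2$ in the first case and $\nu_s=d_s^2/(2n)$ in the second. Let $\Lambda=2C_1\log n+4$. In both cases $N_0=n$ and $\nu_s\ge(L\log n)^2/2\ge2\Lambda$. Since $d_{t-r}\ge d_t+r$ and $q_s\le 2/d_s$, we also have
\begin{equation}\label{eq-sums}
\sum_{s<t}\frac{q_s}{\nu_s}\le\frac2{\nu_t}\qquad\text{and}\qquad\sum_{s<t}q_s^2\le\frac4{d_t}.
\end{equation}

Condition on the history up to a regular state after $s<t$ steps, and let $U_s=(N_s-N_{s+1})/N_s$. Then $0\le U_s\le\Lambda/\nu_s\le1/2$. Moreover, $\E U_s=q_s$ in the first case and $\E U_s\le2q_s$ in the second. The variable $Y_s=\log(N_s/N_{s+1})$ satisfies $U_s\le Y_s\le U_s+U_s^2$, and hence
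\[0\le Y_s\le\frac{2\Lambda}{\nu_s},\qquad 0\le\E Y_s-\E U_s\le\frac{2\Lambda q_s}{\nu_s},\qquad \E Y_s^2\le\frac{8\Lambda q_s}{\nu_s}.\]
Apply Theorem \ref{thm-freedman} to the differences $Y_s-\E Y_s$ for $s<t$, setting them to zero once the process has stopped. By \eqref{eq-sums} we may take $R=2\Lambda/\nu_t$ and $V=16\Lambda/\nu_t$. Let
\[a=\frac{L\log n}{8\sqrt{\nu_t}}\le\frac15.\]
The sum of the differences has absolute value less than $a$, except with probability at most $2\exp(-a^2\nu_t/(34\Lambda))\le n^{-10}$. There are $O(n^4)$ choices of $t$, $i$ and the vertex or pair. So with positive probability, none of these exceptional events occurs.

In that case, suppose that all states before time $t$ are regular. Since $4\Lambda/\nu_t\le a/2$, the quantity $\log(n/N_t)=\sum_{s<t}Y_s$ is within $3a/2$ of $\sum_{s<t}\E U_s$. By \eqref{eq-sums}, we also have
\[0\le\log(n/d_t)-\sum_{s<t}q_s\le\frac4{d_t}.\]
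For a degree, this gives $|\log(N_t/d_t)|\le3a/2+4/d_t\le\eps_t/2$. For a pair, it gives $N_t\ge e^{-3a/2}d_t^2/n\ge d_t^2/(2n)$. So the state at time $t$ is regular, and the lemma follows by induction.
\end{proof}

By Lemma \ref{lem-regular}, some run of the process distributes all $m$ bases. This proves Proposition \ref{prop-partition}.

\section{Proof of Lemma \ref{lem-matching}}\label{sec-matching}

A \emph{fractional perfect matching} is a non-negative weighting of the edges of $G$ with total weight $1$ at every vertex. Inequalities between weightings are meant edge by edge. We start with a way of correcting a weighting that is nearly of this form.

\begin{lemma}\label{lem-balance}
Let $0<\eta\le h$, and let $w$ be a non-negative weighting of the edges of $G$ whose total $w(v)$ at each vertex $v$ lies in $[1-\eta,1+\eta]$. Suppose that for every set $X$ of at most $n$ vertices, the edges leaving $X$ have weight at least $h|X|$. Then there is a fractional perfect matching $y$ with $|y-w|\le(\eta/h)w$.
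\end{lemma}
\begin{proof}
Give each edge capacity $(\eta/h)w$ in both directions. Prescribe net outflow $1-w(j)$ at $j\in[n]$, and net outflow $w(b)-1$ at $b\in B$. These numbers sum to zero. So their sum over any vertex set $X$ has absolute value at most $\eta\min(|X|,2n-|X|)$, which is at most the capacity of the cut. By the max-flow min-cut theorem, such a flow exists. Add it to $w$, counting flow from $[n]$ to $B$ as positive.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-matching}]
We first show that at least $d|X|/30$ edges leave any set $X$ of at most $n$ vertices. Write $X=J\cup A$ with $J\su[n]$ and $A\su B$. If $|J|$ and $|A|$ differ by at least $|X|/4$, then comparing the degree sums of $J$ and $A$ gives at least $(1/4-\eps)d|X|$ such edges. Otherwise $3|X|/8\le|A|\le5n/8$. Then the number of paths of length two from $A$ to $B\sm A$ is at least
\[|A|(n-|A|)\frac{d^2}{2n}\ge\frac9{128}d^2|X|.\]
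Each of these paths contains an edge leaving $X$, and each edge lies on at most $2d$ of them. So at least $9d|X|/256\ge d|X|/30$ edges leave $X$.

Lemma \ref{lem-balance}, applied to the constant weighting $1/d$, now gives a fractional perfect matching $y$ with $|y-1/d|\le30\eps/d$. Let $D=C_0\log n$ for a large absolute constant $C_0$, and put $C_1=8C_0$. Call a perfect matching \emph{good} if it has at most $8D$ edges in each member of $\mathcal Q$. Let $P$ be the convex hull of the indicator vectors of the good matchings. It suffices to show that $y\in P$.

Let $z$ be any fractional perfect matching with $|z-y|\le y/2$, so that $1/(3d)\le z\le2/d$. We claim that there is some $\phi(z)\in P$ with $|\phi(z)-z|\le z/4$. To see this, keep each edge $g$ independently with probability $Dz(g)$. In expectation, each vertex keeps $D$ edges, at least $D|X|/90$ kept edges leave each set $X$ as above, and each member of $\mathcal Q$ keeps at most $4D$ edges. There are at most $(2n)^s$ vertex sets of size $s$. So by the Chernoff bound and a union bound, the following all hold with probability at least $1-n^{-3}$:
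\begin{itemize}
\item every vertex keeps between $(1-1/2000)D$ and $(1+1/2000)D$ edges;
\item at least $D|X|/200$ kept edges leave every set $X$ of at most $n$ vertices;
\item every member of $\mathcal Q$ keeps at most $8D$ edges.
\end{itemize}
Condition on this event. Apply Lemma \ref{lem-balance} with weight $1/D$ on the kept edges and $0$ elsewhere. We obtain a fractional perfect matching $\tilde z$ that lies between $0.9/D$ and $1.1/D$ on the kept edges and vanishes on the others. Every perfect matching of kept edges is good, so $\tilde z\in P$ by Birkhoff's theorem. Since $Dz(g)\ge1/(3n)$, the conditional probability of keeping $g$ is $(1+o(1))Dz(g)$. Thus the conditional expectation of $\tilde z$ can serve as $\phi(z)$, which proves the claim.

Finally, put $z_0=y$ and $z_{s+1}=y+z_s-\phi(z_s)$. By induction, every $z_s$ has total weight $1$ at each vertex and satisfies $|z_s-y|\le y/2$, because $|z_{s+1}-y|\le z_s/4\le3y/8$. So the sequence is well defined and bounded. The points
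\[\frac1r\sum_{s<r}\phi(z_s)=y+\frac{z_0-z_r}r\]
lie in $P$ and converge to $y$ as $r\to\infty$. Since $P$ is closed, $y\in P$.
\end{proof}

\section{Concluding remarks}\label{sec-remarks}

The number of random bases in Proposition \ref{prop-complete} is optimal up to the constant factor, for every $\tau=1-c$ with $4(\log n)/n\le\tau\le1/2$. Let $p$ be the distribution of a vector in $\{0,1\}^n$ whose coordinates are independently $1$ with probability $\tau$. It is $c$-dispersed by Lemma \ref{lem-odlyzko}. Let $1\le K\le(\log n)/(4\tau)$, and let every $I_j$ consist of the first $n-K$ unit vectors. Their span $F$ has $p(F)=c^K\ge n^{-1/2}$, so Lemma \ref{lem-marginal} gives $\bar p(F)\ge e^{-4}(n^{-1/2}-n^{-2})$. By \eqref{eq-tangent}, a $p$-random basis avoids $F$ with probability at most $(1-\bar p(F))^n=o(1)$. An element of $F$ cannot be added to any column.

We do not claim that the term $\sqrt n\log n$ in Theorem \ref{thm-main} is optimal, and Conjecture \ref{conj} predicts that no random bases are needed at all. This term comes only from Proposition \ref{prop-partition}. As soon as $(1-c)K\ge C\log n$, Proposition \ref{prop-complete} shows that the obvious necessary condition is also sufficient. If the $n-K$ fixed bases can be distributed among $n$ independent columns, then the conclusion of Conjecture \ref{conj} holds with probability $1-o(1)$. If they cannot, it fails for every choice of the other bases. In particular, any improvement of Proposition \ref{prop-partition} carries over to Theorem \ref{thm-S}, down to $K=C\log n$.

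The natural common generalization of Theorem \ref{thm-c} and K\"uhn's theorem would have no hypothesis on the matroid. We have not been able to prove it.

\begin{problem}
Let $B_1,\dots,B_n$ be independent uniformly random bases of an arbitrary finite matroid of rank $n$. Is there a partition of $B_1\cup\dots\cup B_n$ into $n$ transversal bases with probability $1-o(1)$, uniformly over the matroid?
\end{problem}

Our method needs every cocircuit to meet a random basis in at least a constant times $\log n$ elements on average, so that the columns are very likely to meet it before the last steps. This fails for the edges at a vertex of the complete graph. It also fails for direct sums of matroids of bounded rank, which seem a good first test case.

\end{document}
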